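# A short convergence proof for the energy-conserving scheme of adiabatic thermoelasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koumatos, Tzavaras and Vikelis proved that an energy-conserving time discretization of adiabatic thermoelasticity generates dissipative measure-valued solutions. We give a short proof of their full theorem, for the same scheme and under the same hypotheses. We interpolate the entropy along the curve on which the material is heated at fixed deformation. The approximate solutions then satisfy the Clausius–Duhem inequality exactly, with the true temperature and heat supply. The entropy production measure arises from a weak limit of monotone functions, and the initial entropy trace follows from one affine inequality.

## 1. Introduction

The equations of adiabatic thermoelasticity are

$$
\partial_tF=\nabla v,\qquad \partial_tv=\operatorname{div}S,\qquad
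\partial_t\big(\tfrac12|v|^2+e\big)=\operatorname{div}(v^TS)+r .
$$

Here $e=e(F,\eta)$, $S=\partial_Fe$ and $\theta=\partial_\eta e$. Solutions are required to satisfy the Clausius–Duhem inequality $\partial_t\eta\ge r/\theta$.

**Known results.** Demoulini, Stuart and Tzavaras [5] constructed measure-valued solutions of isothermal polyconvex elastodynamics by a variational scheme. Christoforou, Galanopoulou and Tzavaras [3] extended the scheme to thermoelasticity and obtained an entropy identity with an energy inequality. They asked for a scheme that conserves energy and produces entropy.

Koumatos, Tzavaras and Vikelis [7] found such a scheme for energies uniformly convex in $F$. Their Theorem 1 states that it generates a dissipative measure-valued solution with an exact total-energy balance. As far as we know, theirs is the only proof of this theorem.

**What is new.** We give a simpler proof of every assertion of [7, Theorem 1]. There are three changes of method.

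1. *An exact entropy inequality.* In [7] the discrete entropy relation contains a secant temperature and time averages of $r$. Its limit is identified by a truncation and modulus-of-continuity argument and an approximation argument for $r$. The stress needs another truncation argument. We use the nonlinear interpolant (16), for which neither the secant temperature nor the averages appear. The stress and the reciprocal temperature are then fixed continuous functions of interpolants, and all interpolants generate the same Young measure.

2. *Monotone functions in place of measures.* In [7] the entropy production is obtained by compactness of measures in the open cylinder, and a cut-off argument recovers the initial term. We take the weak limit of the accumulated production, which stays in the cone of nondecreasing functions. This gives the monotone representative of the entropy and the production measure together, with no cut-off.

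3. *An affine inequality for the initial trace.* The proof in [7] locates the support of the Young measure by means of an auxiliary product Young measure. It then applies Jensen's inequality and weak lower semicontinuity. We linearize at the initial state before passing to the limit, so weak convergence suffices.

The separate approximate energy lemma of [7] is also unnecessary. As a by-product, Section 4 gives a quantitative estimate showing that the barycentres attain their initial values strongly.

**Credit.** The scheme, its energy identity and the increment estimate in Lemma 1 are from [7]. The construction of the concentration measure by truncation follows [6, 7]. All of these are proved again below. Choosing an interpolant adapted to a balance law is in the spirit of De Giorgi's variational interpolation [1, §3.2]. The affine inequality is a form of the classical argument that an energy inequality and weak continuity force strong attainment of initial data, written with a relative energy as in [4].

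## 2. Statement

Let $\Omega=\mathbb T^d$, $T>0$, $Q=(0,T)\times\Omega$ and $\mathcal Z=\mathbb R^d\times\mathbb R^{d\times d}\times[0,\infty)$. Function spaces are over $\Omega$ unless indicated. We write $H^{-1}=(W^{1,2})^*$ and $L^\infty X=L^\infty(0,T;X)$.

The hypotheses, in which all constants are positive, are those of [7]:

- **(H1)** $e\in C^1(\mathbb R^{d\times d}\times[0,\infty))$.
- **(H2)** $c_0(|F|^2+\eta^2)-c_1\le e(F,\eta)\le c_2(1+|F|^2+\eta^2)$.
- **(H3)** $e(G,\eta)\ge e(F,\eta)+S(F,\eta):(G-F)+\frac\kappa2|G-F|^2$.
- **(H4)** $\theta(F,\eta)\ge\theta_0$.
- **(H5)** $|S(F,\eta)|\le C_S(1+|F|+\eta)$.
- **(H6)** $\theta(F,\eta)\le C_\theta(1+|F|+\eta)$.

For $z=(v,F,\eta)\in\mathcal Z$ put $I(z)=\frac12|v|^2+e(F,\eta)$ and $\tilde I=I+C_*$, where $C_*=c_1+1$. By (H2), (H5) and (H6),

$$
c(1+|z|^2)\le\tilde I(z)\le C(1+|z|^2),\tag{1}
$$

$$
|I(z)-I(z')|\le C(1+|z|+|z'|)\,|z-z'|.\tag{2}
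$$

The data are $y^0\in W^{1,2}$, $F^0=\nabla y^0$, $v^0\in L^2$, $0\le\eta^0\in L^2$ and $0\le r\in L^1(Q)$. Set

$$
U^0=(v^0,F^0,\eta^0),\qquad E_0=\int_\Omega I(U^0),\qquad \mathcal E(t)=E_0+\int_0^t\!\!\int_\Omega r .
$$

### The scheme

Let $h=T/N$ and $t_j=jh$, and write $\Delta a^j=a^j-a^{j-1}$. Constants $C$ are independent of $h$. The state $U^j=(v^j,F^j,\eta^j)$ is obtained from $U^{j-1}$ in two steps.

**(S1)** The pair $(v^j,F^j)$ minimizes

$$
\int_\Omega\tfrac12|w-v^{j-1}|^2+e(G,\eta^{j-1})
$$

among all $(w,G)\in W^{1,2}\times L^2$ with $G=F^{j-1}+h\nabla w$.

**(S2)** Put $S^j=S(F^j,\eta^{j-1})$ and

$$
D^j=\tfrac12|\Delta v^j|^2+e(F^{j-1},\eta^{j-1})-e(F^j,\eta^{j-1})+S^j:\Delta F^j .
$$

The entropy $\eta^j$ solves, pointwise in $x$,

$$
e(F^j,\eta^j)=e(F^j,\eta^{j-1})+D^j+\int_{t_{j-1}}^{t_j}r\,dt .
$$

For $t\in(t_{j-1},t_j]$ set

$$
u_h=(v_h,f_h,\eta_h)=U^j,\qquad \eta_h^-=\eta^{j-1},\qquad S_h^*=S(f_h,\eta_h^-).
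$$

### Solutions

A *Young measure* is a weak-* measurable family $\nu=(\nu_{t,x})_{(t,x)\in Q}$ of probability measures on $\mathcal Z$. A sequence $z_h:Q\to\mathcal Z$ *generates* $\nu$ if $g(z_h)\overset{*}{\rightharpoonup}\langle\nu,g\rangle$ in $L^\infty(Q)$ for all $g\in C_0(\mathcal Z)$. By density it suffices to check this for Lipschitz $g\in C_0(\mathcal Z)$. We write $(\bar v,\bar F,\bar\eta)$ for the barycentre of $\nu$, and $\bar S=\langle\nu,S\rangle$.

**Definition** ([7, Definition 1]). A *dissipative measure-valued solution* consists of a motion $y$, a Young measure $\nu$ and a finite Radon measure $\gamma\ge0$ on $Q$ with the following properties.

**(D1)** We have $y\in W^{1,\infty}(0,T;L^2)\cap L^\infty W^{1,2}$, $\nabla y=\bar F$, $\partial_ty=\bar v$, $y(0)=y^0$, and

$$
\operatorname*{ess\,sup}_{t\in(0,T)}\int_\Omega\langle\nu,|v|^2+|F|^2+\eta^2\rangle\,dx<\infty.\tag{3}
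$$

**(D2)** The measure $\nu$ is generated by a sequence $z_k=(\partial_ty_k,\nabla y_k,\eta_k)$ with $\eta_k\ge0$. Here $y_k$ is bounded in $L^\infty W^{1,2}$, $\partial_ty_k$ and $\eta_k$ are bounded in $L^\infty L^2$, $\partial_t\nabla y_k$ is bounded in $L^\infty H^{-1}$, and

$$
\tilde I(z_k)\,dx\,dt\overset{*}{\rightharpoonup}\langle\nu,\tilde I\rangle\,dx\,dt+\gamma.\tag{4}
$$

**(D3)** For all smooth $\Phi,\varphi,\zeta$ compactly supported in $[0,T)\times\Omega$,

$$
\int_Q(\bar F:\partial_t\Phi-\bar v\cdot\operatorname{div}\Phi)+\int_\Omega F^0:\Phi(0)=0,\tag{5}
$$

$$
\int_Q(\bar v\cdot\partial_t\varphi-\bar S:\nabla\varphi)+\int_\Omega v^0\cdot\varphi(0)=0,\tag{6}
$$

and the quantity

$$
\Lambda(\zeta):=-\int_Q\bar\eta\,\partial_t\zeta-\int_\Omega\eta^0\zeta(0)-\int_Q r\langle\nu,1/\theta\rangle\zeta\tag{7}
$$

is nonnegative whenever $\zeta\ge0$.

**(D4)** For all nonnegative $\psi\in C_c^1([0,T))$,

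$$
E_0\psi(0)+\int_Q\psi'\langle\nu,I\rangle+\int_Q\psi'\,d\gamma+\int_Q r\psi=0.\tag{8}
$$

**Theorem** ([7, Theorem 1]). *Assume (H1)–(H6), and let the data be as above.*

**(a)** *The scheme is well defined, the minimizer in (S1) is unique, each $F^j$ is a gradient, and*

$$
\int_\Omega I(U^j)=\mathcal E(t_j),\qquad \eta^j\ge\eta^{j-1}\ge0.\tag{9}
$$

**(b)** *Every sequence $h=T/N\to0$ has a subsequence along which $u_h$ generates a Young measure $\nu$ with the following properties. There are a motion $y$ and a weak-\* measurable family of finite Radon measures $\gamma_t\ge0$ on $\Omega$ such that $(y,\nu,\gamma)$, with $\gamma=\gamma_t(dx)\,dt$, is a dissipative measure-valued solution. There is a finite Radon measure $\sigma\ge0$ on $Q$ such that*

$$
\Lambda(\zeta)=\int_Q\zeta\,d\sigma\qquad\text{for all }\zeta\in C_c^\infty([0,T)\times\Omega).\tag{10}
$$

*After modification on a null set of times, $\bar v$ and $\bar F$ are weakly continuous in $L^2$ with $\bar v(0)=v^0$ and $\bar F(0)=F^0$, while $\bar\eta$ is nondecreasing in $t$ and*

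$$
\lim_{t\downarrow0}\|\bar\eta(t)-\eta^0\|_{L^1}=0.\tag{11}
$$

*Finally,*

$$
\int_\Omega\langle\nu_{t,x},I\rangle\,dx+\gamma_t(\Omega)=\mathcal E(t)\quad\text{for a.e. }t,\tag{12}
$$

$$
\|\eta_h-\eta_h^-\|_{L^2(Q)}\le Ch^{1/2},\qquad S_h^*\rightharpoonup\bar S\ \text{ in }L^2(Q).\tag{13}
$$

## 3. Proof

Besides elementary measure theory, we use three textbook facts.

**(F1)** Closed convex subsets of a Banach space are weakly closed. Consequently a continuous, coercive, strictly convex functional on a Hilbert space has exactly one minimizer.

**(F2)** The dual of the separable space $L^1(0,T;C(\Omega))$ is the space of essentially bounded weak-* measurable families $(\mu_t)$ of Radon measures on $\Omega$. Bounded sequences in it have weak-* convergent subsequences.

**(F3)** (The fundamental theorem on Young measures [2].) A bounded sequence in $L^2(Q;\mathcal Z)$ has a subsequence that generates a Young measure. If such a sequence $z_h$ generates $\nu$, and $g$ is continuous with $|g(z)|\le C(1+|z|)$, then $g(z_h)\rightharpoonup\langle\nu,g\rangle$ in $L^2(Q)$. For bounded $g$ the convergence is also weak-* in $L^\infty(Q)$.

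### Step 1. The scheme and the heating curve

Suppose that $U^{j-1}\in L^2(\Omega;\mathcal Z)$. After substituting the constraint, (S1) asks us to minimize

$$
w\mapsto\int_\Omega\tfrac12|w-v^{j-1}|^2+e(F^{j-1}+h\nabla w,\eta^{j-1})
$$

over $W^{1,2}$. This functional is finite and coercive by (H2), and continuous by (2). Its first term is strictly convex and its second is convex by (H3). Hence it has a unique minimizer $v^j$. By (H5) we may differentiate under the integral sign, which gives

$$
\int_\Omega\Delta v^j\cdot\varphi+hS^j:\nabla\varphi=0\qquad\text{for all }\varphi\in W^{1,2}.\tag{14}
$$

We have $F^j=\nabla\big(y^0+h\sum_{i=1}^jv^i\big)$. Also $D^j\in L^1$, and (H3) gives

$$
D^j\ge\tfrac12|\Delta v^j|^2+\tfrac\kappa2|\Delta F^j|^2.\tag{15}
$$

We solve (S2) by supplying the heat gradually. For fixed $F$, (H1) and (H4) show that $e(F,\cdot)$ is an increasing bijection of $[0,\infty)$ onto $[e(F,0),\infty)$. Its inverse is $C^1$, with derivative $1/\theta\le1/\theta_0$. So for $t\in[t_{j-1},t_j]$ there is a unique $H_h(t,x)\ge0$ with

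$$
e(F^j,H_h(t))=e(F^j,\eta^{j-1})+\int_{t_{j-1}}^t\Big(r+\frac{D^j}h\Big)ds.\tag{16}
$$

It is measurable, since for $a\ge0$ we have $H_h\le a$ exactly when the right side of (16) is at most $e(F^j,a)$. For a.e. $x$ it is absolutely continuous in $t$, and the chain rule gives

$$
\partial_tH_h=\frac{r+D^j/h}{\theta(F^j,H_h)}\ \ge\ \frac{r}{\theta(f_h,H_h)}\ \ge\ 0.\tag{17}
$$

Moreover $H_h(t_{j-1})=\eta^{j-1}$, and $\eta^j:=H_h(t_j)$ is the unique solution of (S2). Thus $\eta^j\ge\eta^{j-1}$, and the pieces of $H_h$ join continuously.

Inserting the definition of $D^j$ into (S2) gives

$$
I(U^j)-I(U^{j-1})=\Delta v^j\cdot v^j+hS^j:\nabla v^j+\int_{t_{j-1}}^{t_j}r\,dt .
$$

The right side is integrable, so $U^j\in L^2$ by (1), and the construction continues. By (14) with $\varphi=v^j$, the sum of the first two terms on the right has integral zero. This proves (9), and hence part (a). By (1) and (9), $\max_j\|U^j\|_{L^2}\le C$.

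### Step 2. All interpolants have the same limit

Call a measurable map $z_h:Q\to\mathcal Z$ an *interpolant* if, for $t\in(t_{j-1},t_j]$, each scalar component of $z_h(t,x)$ lies between the corresponding components of $U^{j-1}(x)$ and $U^j(x)$. Different components may be interpolated in different ways. Interpolants are uniformly bounded in $L^\infty L^2$.

**Lemma 1.** *We have $\|\eta_h-\eta_h^-\|_{L^2(Q)}^2\le Ch$, and every interpolant satisfies*

$$
\|z_h-u_h\|_{L^2(Q)}^2\le Ch^{1/2}.\tag{18}
$$

*Proof.* The increments $\Delta\eta^j$ are nonnegative, so

$$
\sum_j(\Delta\eta^j)^2\le\Big(\sum_j\Delta\eta^j\Big)^2\le(\eta^N)^2 .
$$

Multiplying by $h$ and integrating over $\Omega$ gives the first bound. Next, by (15), (S2), $r\ge0$ and (H6),

$$
\tfrac12|\Delta v^j|^2+\tfrac\kappa2|\Delta F^j|^2\le e(F^j,\eta^j)-e(F^j,\eta^{j-1})\le C(1+|U^j|)\,\Delta\eta^j .
$$

Also $(\Delta\eta^j)^2\le\eta^j\Delta\eta^j$. Since $|z_h-u_h|\le|\Delta U^j|$ on the $j$th time interval, we obtain

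$$
|z_h-u_h|^2\le C(1+|u_h|)(\eta_h-\eta_h^-).
$$

The Cauchy–Schwarz inequality and the first bound give (18). ∎

**Lemma 2.** *Along a subsequence there are a Young measure $\nu$ and a weak-\* measurable family $\gamma_t\ge0$ satisfying (3) and (12), with $\gamma=\gamma_t(dx)\,dt$ finite, such that every sequence of interpolants generates $\nu$ and satisfies (4).*

*Proof.* By (9) and the continuity of $\mathcal E$,

$$
\int_\Omega I(u_h(t))\,dx\to\mathcal E(t)\quad\text{uniformly in }t.\tag{19}
$$

By (F3) and (F2), choose a subsequence along which $u_h$ generates $\nu$ and $\tilde I(u_h)$ converges weak-* to a bounded family $(\mu_t)$. Testing with functions of $t$ alone and using (19) gives $\mu_t(\Omega)=\mathcal E(t)+C_*|\Omega|$ for a.e. $t$.

For each $M$ we have $\tilde I(u_h)\ge\min\{\tilde I,M\}(u_h)$. Test this inequality with $\psi(t)\phi(x)$, where $0\le\psi\in C_c(0,T)$ and $\phi$ ranges over a countable dense subset of the nonnegative continuous functions on $\Omega$. Let $h\to0$ using (F3), and then $M\to\infty$ by monotone convergence. We obtain

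$$
\gamma_t:=\mu_t-\langle\nu_{t,x},\tilde I\rangle\,dx\ \ge0\quad\text{for a.e. }t.
$$

The value of $\mu_t(\Omega)$ now gives (12), the finiteness of $\gamma$ and, by (1), the bound (3).

Let $z_h$ be any sequence of interpolants. By (18), $g(z_h)-g(u_h)\to0$ in $L^1(Q)$ for every Lipschitz $g$. By (2) and the Cauchy–Schwarz inequality, the same holds for $g=\tilde I$. So $z_h$ generates $\nu$ and satisfies (4), because $u_h$ does. ∎

We keep this subsequence from now on. Multiplying (12) by $\psi'$ and integrating by parts in $t$ gives (D4).

Apply Lemma 2 and (F3), first to an arbitrary interpolant, and then to the interpolants $(v_h,f_h,\eta_h^-)$ and $(v_h,f_h,H_h)$. The function $S$ has linear growth and $1/\theta$ is bounded, so

$$
\begin{gathered}
z_h\rightharpoonup(\bar v,\bar F,\bar\eta),\qquad S_h^*\rightharpoonup\bar S\qquad\text{in }L^2(Q),\\[2pt]
1/\theta(f_h,H_h)\overset{*}{\rightharpoonup}\langle\nu,1/\theta\rangle\qquad\text{in }L^\infty(Q).
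\end{gathered}\tag{20}
$$

Together with Lemma 1 this proves (13). By (3) and (H5), the functions $\bar v,\bar F,\bar\eta,\bar S$ belong to $L^\infty L^2$.

### Step 3. The mechanical equations

Let $V_h$ and $F_h$ be the piecewise affine interpolants of $v^j$ and $F^j$. Put

$$
Y_h(t)=y^0+\int_0^tv_h\,ds,\qquad y(t)=y^0+\int_0^t\bar v\,ds .
$$

The constraint in (S1) and equation (14) say that

$$
F_h(t)=\nabla Y_h(t),\qquad V_h(t)=v^0+\operatorname{div}\int_0^tS_h^*\,ds .
$$

In particular $(\partial_tY_h,\nabla Y_h,\eta_h)=(v_h,F_h,\eta_h)$ is an interpolant. Its bound in $L^\infty L^2$ also bounds $Y_h$ in $L^\infty W^{1,2}$ and $\partial_t\nabla Y_h=\nabla v_h$ in $L^\infty H^{-1}$. Lemma 2 therefore gives (D2).

The two identities are linear, so by (20) they pass to the limit:

$$
\bar F(t)=\nabla y(t),\qquad \bar v(t)=v^0+\operatorname{div}\int_0^t\bar S\,ds\qquad\text{for a.e. }t.\tag{21}
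$$

This completes (D1). Testing (21) with $\partial_t\Phi$ and $\partial_t\varphi$ and integrating by parts gives (5) and (6).

Use (21) to define $\bar F(t)$ and $\bar v(t)$ for every $t\in[0,T]$. These functions are Lipschitz with values in $H^{-1}$, start at $F^0$ and $v^0$, and lie in a fixed closed ball of $L^2$ for a.e. $t$. Such a ball is closed in $H^{-1}$, and on it convergence in $H^{-1}$ implies weak convergence in $L^2$. Hence $\bar F$ and $\bar v$ are weakly continuous in $L^2$ on $[0,T]$.

### Step 4. The entropy

*Monotonicity.* Let $K\subset L^1(Q)$ be the set of functions having a Borel representative $Q\to[0,\infty]$ that is nondecreasing in $t$ for every $x$. The set $K$ is convex. It is also closed: from a convergent sequence extract a subsequence converging a.e., and take the pointwise upper limit of the representatives. So $K$ is weakly closed by (F1).

By (17),

$$
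P_h:=H_h-\eta^0-\int_0^t\frac{r}{\theta(f_h,H_h)}\,ds\ \in K .
$$

Put $q=r\langle\nu,1/\theta\rangle\ge0$. Since $r\in L^1(Q)$ is fixed, (20) shows that $P_h$ converges weakly in $L^1(Q)$ to $P:=\bar\eta-\eta^0-\int_0^tq\,ds$. Hence $P\in K$. We take the monotone representative of $P$, and the corresponding representative

$$
\bar\eta(t)=\eta^0+\int_0^tq\,ds+P(t),\qquad 0<t<T.\tag{22}
$$

Then $\bar\eta$ is nondecreasing in $t$, and $0\le P\le\bar\eta-\eta^0$.

*The initial trace.* Let $S^0=S(F^0,\eta^0)\in L^2$. Since $\eta_h\ge\eta^0$, first (H4) and then convexity in $(v,F)$ give

$$
\begin{aligned}
I(u_h)&\ge I(v_h,f_h,\eta^0)+\theta_0(\eta_h-\eta^0)\\
&\ge I(U^0)+v^0\cdot(v_h-v^0)+S^0:(f_h-F^0)+\theta_0(\eta_h-\eta^0).
\end{aligned}\tag{23}
$$

The last expression is affine in $u_h$, and its linear part has coefficients in $L^2$. Multiply by $0\le\psi\in C_c(0,T)$, integrate over $Q$, and pass to the limit by (19) and (20). For a.e. $t$ we obtain

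$$
\theta_0\|\bar\eta(t)-\eta^0\|_{L^1}\le\omega(t),
$$

where

$$
\omega(t):=\mathcal E(t)-E_0-\int_\Omega\Big(v^0\cdot(\bar v(t)-v^0)+S^0:(\bar F(t)-F^0)\Big)dx .
$$

By Step 3, $\omega$ is continuous and $\omega(0)=0$. Since $\|\bar\eta(t)-\eta^0\|_{L^1}$ is nondecreasing, (11) follows. In particular $P(0+,x)=0$ for a.e. $x$.

*The production measure.* By monotone convergence,

$$
\int_\Omega P(T-,x)\,dx\le\|\bar\eta\|_{L^\infty L^1}<\infty .
$$

For a.e. $x$, let $\sigma_x$ be the Lebesgue–Stieltjes measure of $P(\cdot,x)$ on $(0,T)$. Since $P(0+,x)=0$, we have $\sigma_x((0,t])=P(t+,x)$. This is measurable in $x$ and equals $P(t,x)$ for a.e. $t$. Thus $\sigma=\sigma_x(dt)\,dx$ is a finite nonnegative Borel measure on $Q$, hence a Radon measure.

For $\zeta\in C_c^\infty([0,T)\times\Omega)$, formulas (7) and (22) and Fubini's theorem give

$$
\Lambda(\zeta)=-\int_QP\,\partial_t\zeta
=-\int_\Omega\int_{(0,T)}\int_s^T\partial_t\zeta(t,x)\,dt\;\sigma_x(ds)\,dx
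=\int_Q\zeta\,d\sigma .
$$

This is (10). It also gives $\Lambda(\zeta)\ge0$ for $\zeta\ge0$, which completes (D3) and the proof of the theorem. ∎

## 4. Two remarks

**The limit objects are those of [7].** The piecewise constant, piecewise affine and mixed sequences used in [7] are all interpolants in the sense of Step 2. They therefore yield the same $\nu$ and $\gamma$ along our subsequence. The measure $\sigma$ is determined by $\nu$ through (10).

**Strong attainment of the initial data.** By (H3), we may add $\frac12|v_h-v^0|^2+\frac\kappa2|f_h-F^0|^2$ to the last line of (23). After integration against $\psi\ge0$, these terms are weakly lower semicontinuous in $L^2(Q)$. The same passage to the limit therefore gives

$$
\tfrac12\|\bar v(t)-v^0\|_{L^2}^2+\tfrac\kappa2\|\bar F(t)-F^0\|_{L^2}^2+\theta_0\|\bar\eta(t)-\eta^0\|_{L^1}\le\omega(t)
$$

for a.e. $t$. Letting such times decrease to a given $t$, and using weak continuity and monotonicity, extends the estimate to all $t\in(0,T)$. Thus $\bar v(t)\to v^0$ and $\bar F(t)\to F^0$ strongly in $L^2$ as $t\downarrow0$. If $v^0$ and $S^0$ belong to $W^{1,2}$, then (21) gives the explicit bound $\omega(t)\le Ct+\int_0^t\int_\Omega r$.
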